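\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\Z{\mathbb{Z}}
\def\Kmn{K_{m\times n}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Cyclic $2$-factorizations: a short proof]{Cyclic $C_4$-factorizations and hamiltonian $2$-factorizations of the complete multipartite graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasotti and Pellegrini determined the complete multipartite graphs $\Kmn$ of even order that have a cyclic $C_4$-factorization, and those that have a cyclic hamiltonian $2$-factorization. We give short, self-contained proofs of both theorems. No small graph needs a construction of its own, and the earlier hamiltonian results for $n=2$ and for $m$ even are reproved along the way.
\end{abstract}

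\maketitle

\section{Introduction}

Let $m,n>1$ be integers and put $v=mn$. The complete multipartite graph $\Kmn$ has $m$ parts with $n$ vertices each. We realize it on $\Z_v$, joining two vertices when their difference is not a multiple of $m$. A \emph{$2$-factor} is a spanning $2$-regular subgraph, and a \emph{$2$-factorization} is a partition of the edges into $2$-factors. It is a \emph{$C_\ell$-factorization} if all its cycles have $\ell$ vertices, it is \emph{hamiltonian} if $\ell=v$, and it is \emph{cyclic} if the translations of $\Z_v$ permute its factors.

Without the cyclic condition, the existence of $C_\ell$-factorizations of $\Kmn$ is a multipartite form of the Oberwolfach Problem, settled by Liu \cite{L2000,L2003}; see \cite{BDP} for factors with even cycles of different sizes. Cyclic hamiltonian $2$-factorizations were classified by Buratti and Del Fra \cite{BDF} for complete graphs, by Jordon and Morris \cite{JM} for $n=2$, and by Merola, Pasotti and Pellegrini \cite{MPP} for $m$ even. Cyclic cycle systems of $\Kmn$ that need not split into factors are studied in \cite{BMT}. Our subject is the following pair of theorems of Pasotti and Pellegrini \cite{PP}.

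\begin{thm}\label{thm:C4}
The graph $\Kmn$ has a cyclic $C_4$-factorization exactly in the following cases:
\begin{itemize}
\item[(a)] $m$ and $n$ are even;
\item[(b)] $m$ is odd, $4\mid n$, and $m$ is not a prime power if $n=4$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:ham}
For $mn$ even, $\Kmn$ has a cyclic hamiltonian $2$-factorization exactly when the following all hold:
\begin{itemize}
\item[(a)] $n$ is even;
\item[(b)] $m\equiv1,2\pmod 4$ whenever $n\equiv 2\pmod 4$;
\item[(c)] $m$ is not a power of an odd prime whenever $n=2$.
\end{itemize}
\end{thm}

The proof of Theorem \ref{thm:C4} in \cite{PP} distinguishes residues of $m$ modulo $8$ and of $n$ modulo $16$, and has separate constructions for $m=3,7,11$, for $n=12$, and for $K_{15\times4}$ and $K_{35\times4}$. The proof of Theorem \ref{thm:ham} there rests on the main theorems of \cite{JM,MPP} and on a lemma about coprime terms of arithmetic progressions. The proofs below use none of these results.

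Odd differences are easy to cover, singly or in pairs. We cover the even ones in batches, attaching each batch to one or two odd differences. The saving comes from leaving these odd differences almost arbitrary, so that the leftovers need little bookkeeping. For $4$-cycles, the one batch that may remain unpaired is handled by a single tiling, Lemma \ref{lem:blocks}(c). This replaces all the constructions of \cite{PP} for $m$ odd and $n\equiv4\pmod8$.

Several ingredients are borrowed. Lemma \ref{lem:base} is the method of partial differences and $2$-starters \cite{BDF,BR}. The necessary conditions are proved essentially as in \cite{BR2,MPP,PP}. The shapes of the $4$-cycles, the second half of Lemma \ref{lem:interval} and the use of a coprime factorization $m=ab$ are taken from \cite{PP}. The zigzag path is Walecki's \cite{A}. Hamiltonian cycles made from one or two zigzags, or from two odd differences at distance $2$ or $4$, already occur in \cite{MPP,PP}.

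Section \ref{sec:pre} reduces both theorems to partitioning a set of integers, and Section \ref{sec:nec} gives the obstructions. The tilings of Section \ref{sec:tiles} yield the $C_4$-factorizations in Sections \ref{sec:even} and \ref{sec:odd}. Section \ref{sec:ham} treats the hamiltonian case, and Section \ref{sec:end} collects the results.

\section{Preliminaries}\label{sec:pre}

In both theorems $v$ must be even, and so must the degree $(m-1)n$. This forces $n$ to be even, which we assume from now on.

The \emph{length} of an integer $x$ is the integer in $[0,v/2]$ congruent to $\pm x$ modulo $v$, and the length of an edge $\{x,y\}$ is that of $x-y$. As $m$ divides $v/2$, the set of edge lengths of $\Kmn$ is
$$D=\{x: 0<x<v/2,\ m\nmid x\}.$$
No edge is fixed by a nonzero translation, and the edges of a given length form one orbit of $\Z_v$.

Let $d\mid v$. A $2$-factor invariant under $d\Z_v$ consists of $d$ edge orbits of this subgroup. We call it a \emph{base factor of index $d$} if these $d$ orbits have distinct lengths. The set of lengths in a factor $F$ is denoted by $\partial F$.

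\begin{lem}\label{lem:base}
A cyclic $C_\ell$-factorization of $\Kmn$ exists if and only if $D$ can be partitioned into sets $\partial F$, where each $F$ is a base factor made of $\ell$-cycles.
\end{lem}

\begin{proof}
Let $F$ be a base factor of index $d$. The edges of a given length in $\partial F$ form $d$ orbits of $d\Z_v$. These are permuted cyclically by $x\mapsto x+1$, and $F$ contains just one of them. So $F,F+1,\ldots,F+d-1$ partition the edges with length in $\partial F$, which proves sufficiency.

Conversely, let $F$ be a factor of a cyclic $2$-factorization, with stabilizer $d\Z_v$. If two edges of $F$ have the same length, a translation $g$ maps one to the other. Then $F+g$ and $F$ share an edge, so $g\in d\Z_v$. Hence $F$ is a base factor of index $d$. Taking one factor from each orbit gives the partition.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

\begin{prop}\label{prop:parity}
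If $n\equiv2\pmod4$ and $\Kmn$ has a cyclic hamiltonian $2$-factorization, then $m\equiv1,2\pmod4$.
\end{prop}

\begin{proof}
Let $F$ be a hamiltonian base factor of index $d$. Nonzero translations fix no vertex and no edge, so $d\Z_v$ acts on the cycle $F$ by rotations and is generated by the rotation through $d$ steps. Thus $d$ consecutive edges have the $d$ lengths in $\partial F$, and their signed sum $s$ generates $d\Z_v$. Since $v$ is even, $s\equiv d\pmod2$. It follows that $\partial F$ has an even number of even elements, and by Lemma \ref{lem:base} so has $D$. This number is $n(m-1)/4$ for $m$ odd and $n(m-2)/4$ for $m$ even.
\end{proof}

\begin{prop}\label{prop:power}
If $m$ is a power of an odd prime $p$, then $K_{m\times2}$ has no cyclic hamiltonian $2$-factorization and $K_{m\times4}$ has no cyclic $C_4$-factorization.
\end{prop}

\begin{proof}
Suppose otherwise. Since $v/p\in D$, some base factor $F$, of index $d$ say, has an edge of length $v/p$. If $d$ divided $v/p$, the translates of this edge by multiples of $v/p$ would form an odd cycle in $F$. Hence $m\mid d$. Also $d\le|D|=n(m-1)/2$. This is impossible for $n=2$, and gives $d=m$ for $n=4$. In the latter case the group $m\Z_v$, of order $4$, permutes the $m$ cycles of $F$. As $m$ is odd, it fixes one of them. The vertices of that cycle form a coset of $m\Z_v$, which contains no edge, a contradiction.
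\end{proof}

\section{Auxiliary sets and tilings}\label{sec:tiles}

In Sections \ref{sec:tiles}--\ref{sec:odd} we assume $4\mid v$. The set $D$ is invariant under $x\mapsto v/2-x$; let $D'=\{x\in D:x\le v/4\}$. Call $X\subseteq D'$ a \emph{block} if $X\cup(v/2-X)=\partial F$ for some base factor $F$ made of $4$-cycles. By Lemma \ref{lem:base}, it is enough to partition $D'$ into blocks.

Let $d\mid v/2$. We use three kinds of \emph{tiles} in $\Z_d$, in which the listed elements must be distinct modulo $d$:
\begin{itemize}
\item a \emph{segment} $\{g,g+x\}$, with \emph{side} $x<v/4$;
\item a \emph{parallelogram} $\{g,g+x,g+y,g+x+y\}$, with sides $x,y<v/4$;
\item if $d\mid v/4$, a \emph{point} $\{g\}$, with side $v/4$.
\end{itemize}
In a segment or a parallelogram, only the residues of the sides modulo $d$, up to sign, matter. (Tilings by segments and points correspond to starters of cyclic $1$-factorizations of $K_{m\times n/2}$; see \cite{MR}.)

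\begin{lem}\label{lem:tiles}
If $\Z_d$ is partitioned into tiles whose sides are the elements of $X\subseteq D'$, each used once, then $X$ is a block.
\end{lem}

\begin{proof}
Put $N=v/2$. To the three kinds of tiles attach, respectively, the cycles
\begin{gather*}
(g,\ g+x,\ g+N,\ g+x+N),\qquad (g,\ g+x,\ g+x+y,\ g+y+N),\\
(g,\ g+N/2,\ g+N,\ g+3N/2)
\end{gather*}
in $\Z_v$. If two vertices of one of these cycles are congruent modulo $d$, the translation by their difference fixes the cycle. So its distinct translates under $d\Z_v$ partition the set of vertices whose residue lies in the tile. Together, all these translates form a $2$-factor $F$ invariant under $d\Z_v$. The three cycles have the sets of lengths $\{x,N-x\}$, $\{x,y,N-x,N-y\}$ and $\{N/2\}$, each as large as its tile. Thus $\partial F=X\cup(N-X)$ has $d$ elements, and $F$ is a base factor.
\end{proof}

Write $I(c,d)=\{c+1,\ldots,c+d-1\}$. For $q=2h+1$, a \emph{half-system modulo $q$} is a set of $h$ integers which, with their negatives, represent all nonzero residues modulo $q$. An example is $\{2,4,\ldots,2h\}$. If $q\mid c$, then the even elements of $I(c,q)$ form a half-system, and so do the odd ones, because $x\mapsto 2c+q-x$ exchanges the two sets.

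\begin{lem}\label{lem:blocks}
Let $q$ be an odd divisor of $v/4$. Let $A,A',B,\{y\}$ denote disjoint subsets of $D'\setminus\{v/4\}$, where $A,A'$ are half-systems modulo $q$ of even integers, $B$ is one of odd integers, and $y$ is odd. The following are blocks:
\begin{itemize}
\item[(a)] $A\cup\{v/4\}$, if $v/4\in D'$;
\item[(b)] $A\cup A'\cup\{y\}$;
\item[(c)] $A\cup B\cup\{y\}$, if $y\equiv\pm1\pmod q$.
\end{itemize}
In particular, taking $q=1$, the set $\{x\}$ is a block if $x\in D'$ is odd or equals $v/4$.
\end{lem}

\begin{proof}
Let $q=2h+1$. For (a), tile $\Z_q$ by $\{0\}$ and the segments $\{-j,j\}$, $1\le j\le h$.

For (b) and (c) we tile $\Z_{2q}=\Z_2\times\Z_q$. Up to sign, $A$ and $A'$ each reduce to the elements $(0,2j)$, and $B$ to the elements $(1,2j)$, with $1\le j\le h$. For $t\in\Z_q$ abbreviate $(0,t)$ to $t$ and $(1,t+y)$ to $t'$. In both cases we take the segment $\{0,0'\}$, of side $y$. For (b), add the segments $\{-j,j\}$ and $\{(-j)',j'\}$, $1\le j\le h$.

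For (c), we may change the sign of $y$ so that $y\equiv1\pmod q$. For each odd $j$ with $1\le j<h$, cover the eight elements $\pm j$, $\pm(j+1)$, $(\pm j)'$, $(\pm(j+1))'$ by
$$\{-j,\,j\},\quad \{(-j-1)',\,(j+1)'\},\quad \{(-j)',\,j+1\},\quad \{-j-1,\,j'\}.$$
These segments have sides $(0,2j)$, $(0,2j+2)$, $(1,2j)$, $(1,2j+2)$. If $h$ is even we are done. If $h$ is odd, what remains is the parallelogram $\{-h,h,(-h)',h'\}$. Its sides are $(0,2h)$ and $(1,1)=-(1,2h)$, the two still missing.
\end{proof}

\section{Cyclic $C_4$-factorizations for $m$ even}\label{sec:even}

\begin{lem}\label{lem:interval}
Let $d$ be an even divisor of $v/2$ and of $c$, and let $I(c,d)\subseteq D'\setminus\{v/4\}$. Then $I(c,d)$ can be partitioned into blocks.
\end{lem}

\begin{proof}
Odd elements are blocks by themselves, so it suffices to cover the even ones by disjoint blocks inside $I(c,d)$. If $d/2$ is odd, the even elements form two half-systems modulo $d/2$, and Lemma \ref{lem:blocks}(b) applies with $y=c+1$.

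Now let $4\mid d$. The group $\Z_4$ is a single parallelogram with sides $c+2$ and $c+3$, so these form a block. If $d\ge8$, also tile $\Z_d$ by $\{0,1\}$, $\{-1,d/2\}$ and $\{-j,j\}$ for $2\le j<d/2$. This gives the block $\{c+1,\,c+d/2+1\}\cup\{c+4,c+6,\ldots,c+d-2\}$.
\end{proof}

\begin{prop}\label{prop:even}
If $m$ and $n$ are even, then $\Kmn$ has a cyclic $C_4$-factorization.
\end{prop}

\begin{proof}
Lemma \ref{lem:interval} takes care of the intervals $I(im,m)$ with $0\le i<\lfloor n/4\rfloor$. These exhaust $D'$ if $4\mid n$. Otherwise there remain $v/4$ and $J=I(v/4-q,q)$, where $q=m/2$. If $q$ is even, apply Lemma \ref{lem:interval} to $J$ and take $\{v/4\}$ as a block. If $q$ is odd, join $v/4$ to the even elements of $J$ by Lemma \ref{lem:blocks}(a), and take the odd elements singly.
\end{proof}

\section{Cyclic $C_4$-factorizations for $m$ odd}\label{sec:odd}

\begin{prop}\label{prop:odd}
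Let $m$ be odd and $4\mid n$, and suppose that $m$ is not a prime power if $n=4$. Then $\Kmn$ has a cyclic $C_4$-factorization.
\end{prop}

\begin{proof}
If $n>4$, put $q=m$. If $n=4$, write $m=ab$ with $a,b$ coprime and $1<a<b$, and put $q=b$. Then $r=v/(4q)\ge2$. The set $D'$ consists of the intervals $I_i=I(iq,q)$ with $0\le i<r$ and, if $n=4$, of $b,2b,\ldots,(a-1)b$. Take the following blocks.
\begin{itemize}
\item For $0\le i<\lfloor r/2\rfloor$, the even elements of $I_{2i}\cup I_{2i+1}$ together with the odd element $2iq+q-2$ of $I_{2i}$, by Lemma \ref{lem:blocks}(b).
\item If $r$ is odd, $I_{r-1}\cup\{2q-1\}$, by Lemma \ref{lem:blocks}(c).
\item If $n=4$, the set $\{b,2b,\ldots,(a-1)b\}\cup\{1\}$, by Lemma \ref{lem:blocks}(c) with modulus $a$. Indeed, multiplication by $b$ preserves parity and half-systems modulo $a$.
\end{itemize}
These blocks are disjoint, since $2q-1$ lies in $I_1$, and $q-2>1$ when $n=4$. They contain all even elements of $D'$, and each remaining element is a block by itself.
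\end{proof}

\begin{ex}
For $K_{15\times4}$ the blocks are $\{2,3,4,6,8\}$, $\{9,11,12,13,14\}$, $\{1,5,10\}$ and $\{7\}$.
\end{ex}

\section{Cyclic hamiltonian $2$-factorizations}\label{sec:ham}

Call a sequence of integers $(s_1,\ldots,s_d)$ \emph{admissible} if its \emph{partial sums} $0$, $s_1$, $\ldots$, $s_1+\cdots+s_{d-1}$ are distinct modulo $d$ and its sum $s$ satisfies $\gcd(s,v)=d$. Starting at $0$ and repeating these steps $v/d$ times, we visit every element of $\Z_v$ once and return to $0$. If the terms have distinct lengths in $D$, this cycle is a base factor of index $d$. By Lemma \ref{lem:base}, we therefore need admissible sequences that together use every length in $D$ once. The simplest are $(u)$, with $u$ a unit modulo $v$, and $(x,y)$, with $x,y$ odd and $\gcd(x+y,v)=2$.

For a divisor $q$ of $v/2$ and a multiple $c$ of $q$, consider the zigzags
$$W_q(c)=\bigl((-1)^j(c+j)\bigr)_{1\le j<q}\qquad\text{and}\qquad E_i=2\,W_q(iq),$$
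where a scalar multiplies every term. Modulo $q$, the walk with steps $W_q(c)$ visits $0,-1,1,-2,2,\ldots$, that is, every residue once. The sum of $W_q(c)$ is $(q-1)/2$ for $q$ odd and $-(c+q/2)$ for $q$ even. Consequently:
\begin{itemize}
\item the terms of $E_i$ are, up to sign, the even elements of $I(2iq,2q)$;
\item the sum of $E_i$ is $q-1$ for $q$ odd and $-(2i+1)q$ for $q$ even;
\item for odd $x,y$, the partial sums of the concatenation $(E_i,x,\pm E_j,y)$ run through the even and then the odd residues modulo $2q$.
\end{itemize}

\begin{lem}\label{lem:insert}
If $q$ is odd, the following sequences are admissible:
\begin{itemize}
\item[(a)] $(E_i,x,E_j,y)$, for all odd $x,y$ with $x+y\equiv2\pmod v$;
\item[(b)] $(E_i,1)$ and, if $4\mid v$, also $(E_i,1+v/2)$.
\end{itemize}
\end{lem}

\begin{proof}
In (a) the sum is $2q$ modulo $v$. In (b) the partial sums are distinct modulo $q$, as $q$ is odd, and the sum is $q$ or $q(1+v/(2q))$. When $4\mid v$, the number $v/(2q)$ is even, so $1+v/(2q)$ is coprime to $v/q$.
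\end{proof}

\begin{prop}\label{prop:v0}
Let $4\mid v$, and suppose that $4\mid n$ if $4\mid m$. Then $\Kmn$ has a cyclic hamiltonian $2$-factorization.
\end{prop}

\begin{proof}
Put $q=m$ for $m$ odd and $q=m/2$ for $m$ even, and let $z=v/(4q)$. The even lengths in $D$ are those of $E_0,\ldots,E_{z-1}$.
\smallskip

\noindent\underline{Case 1:} $q$ is even, so that $4\mid m$, $4\mid n$ and $z=n/2$. For $0\le i<n/4$ take
$$(E_{2i},\ 2i+1,\ -E_{2i+1},\ v/2-2i-1).$$
Its sum is $m(1+n/2)$, and $1+n/2$ is coprime to $n$, so it is admissible. The unused lengths are the odd numbers between $n/2$ and $v/2-n/2$. Their number $v/4-n/2$ is even, so they split into admissible pairs $(-x,x+2)$.
\smallskip

\noindent\underline{Case 2:} $q$ is odd. Each odd length in $D$ has exactly one representative in
$$C=\{x\in\Z_v: x\equiv1\!\!\pmod4,\ m\nmid x\}.$$
Let $C_2$ be the set of $x\in C$ with $x\equiv2\pmod m$, and let $C_1=C\setminus C_2$. The involution $x\mapsto2-x$ preserves $C_1$. The set $C_2$ is empty for $m$ even. For $m$ odd it is preserved by $x\mapsto2u-x$, where $u$ is $2$ plus the largest odd divisor of $v$; note that $u$ is a unit and $u\equiv2\pmod m$. The only possible fixed points are the units $1,1+v/2$ in $C_1$ and $u,u+v/2$ in $C_2$. The other orbits are pairs with sum $2$ or $2u$. So every orbit is an admissible sequence.

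By Lemma \ref{lem:insert}, into an orbit of size $k$ in $C_1$ we may insert any $k$ of the $E_i$. Now $|C_1|$ is $z(m-2)$ for $m$ odd and $zq$ for $m$ even, so $|C_1|\ge z$. As $\{1\}$ is an orbit, we can choose orbits in $C_1$ of total size exactly $z$. Insert $E_0,\ldots,E_{z-1}$ into these.
\end{proof}

\begin{prop}\label{prop:v2}
Let $m\equiv1\pmod4$ and $n\equiv2\pmod4$, and suppose that $m$ is not a prime power if $n=2$. Then $\Kmn$ has a cyclic hamiltonian $2$-factorization.
\end{prop}

\begin{proof}
If $n>2$, put $q=m$. If $n=2$, write $m=ab$ with $a,b$ coprime and $1<a<b$, and put $q=b$. Write $q=2h+1\ge5$ and $w=v/2=(2z+1)q$, where $z\ge1$. The lengths not divisible by $q$ are those of $E_0,\ldots,E_{z-1}$, those of $W_q(2zq)$, and the set $O$ of the $2zh$ odd numbers below $2zq$ that are not multiples of $q$.
\smallskip

\noindent\underline{Step 1:} the top interval. The sequence $T=(W_q(2zq),h+1)$ has sum $q$ and is admissible. If $h$ is even, take $T$ and put $L=O\setminus\{1,h+1\}$.

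If $h$ is odd, then $n=2$ and $q\ge7$. In this case replace the last three terms
$$-(w-2),\quad w-1,\quad h+1\qquad\text{of $T$ by}\qquad -(q-2),\quad 2q-1,\quad -h.$$
This changes neither their residues modulo $q$ nor their sum, so $T$ remains admissible. Take this new $T$ and the sequence $(w-2)$, whose term is a unit. Keep $w-1$ for Step 3, and put $L=O\setminus\{1,h,q-2,2q-1\}$.
\smallskip

\noindent\underline{Step 2:} the other lengths not divisible by $q$. The set $L$ has even size; split it into consecutive pairs $x<y$ in increasing order. It has $h-2$ or $h-3$ elements below $q$, an even number, so no pair straddles $q$. Between the first and the last of these elements at most one odd number is omitted, namely $h+1$ or $h$. Above $q$, the omitted odd numbers are $3q,5q,\ldots$ and possibly $2q-1$, and no two of them differ by $2$. Hence $y-x\in\{2,4\}$ in every pair, and $(-x,y)$ is admissible because $v\equiv2\pmod4$.

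For $1\le i<z$, the number $(2i+1)q-4$ and both its odd neighbours lie in $L$. So at least $z-1\ge\lfloor z/2\rfloor$ pairs have $y-x=2$. By Lemma \ref{lem:insert}, we can insert $E_0,E_1,\ldots$, two at a time, into $\lfloor z/2\rfloor$ of them. Finally take $(E_{z-1},1)$ if $z$ is odd, and $(1)$ if $z$ is even. For $n>2$ the proof is complete.
\smallskip

\noindent\underline{Step 3:} the lengths $b,2b,\ldots,(a-1)b$, when $n=2$. Here $a=2z+1$ and $a\equiv b\pmod4$, so $z\equiv h\pmod2$. If $z$ is even, discard the sequence $(1)$ and put $g=1$. If $z$ is odd, put $g=w-1$. In both cases $g$ is the only other unused length, $g$ is coprime to $ab$, and $z+g$ is odd.

Choose an odd $t$ with $tb\equiv2g\pmod a$, and take $(tb\,W_a(0),\,g)$. Since $t$ is a unit modulo $2a$, the terms of $tb\,W_a(0)$ have the lengths $b,2b,\ldots,(a-1)b$ in some order. The partial sums are distinct modulo $a$, since $tb$ is a unit modulo $a$. The sum $s=tbz+g$ is odd, is congruent to $g$ modulo $b$, and is congruent to $(2z+1)g\equiv0$ modulo $a$. Thus $\gcd(s,2ab)=a$ and the sequence is admissible.
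\end{proof}

\begin{ex}
For $K_{3\times8}$, Proposition \ref{prop:v0} gives $(-2,4,1)$, $(-8,10,13)$, $(5)$ and $(17)$. For $K_{21\times2}$, Proposition \ref{prop:v2} gives
\begin{gather*}
(-15,16,-17,18,-5,13,-3),\qquad (19),\qquad (-9,11),\\
(-2,4,-6,8,-10,12,1),\qquad (-7,14,20).
\end{gather*}
\end{ex}

\section{Proof of Theorems \ref{thm:C4} and \ref{thm:ham}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:C4}]
A $C_4$-factorization requires $n$ even and $4\mid mn$, and Proposition \ref{prop:power} excludes $n=4$ with $m$ an odd prime power. This leaves cases (a) and (b), which are constructed in Propositions \ref{prop:even} and \ref{prop:odd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ham}]
Condition (a) is necessary by Section \ref{sec:pre}, and (b) and (c) by Propositions \ref{prop:parity} and \ref{prop:power}. If all three hold, then Proposition \ref{prop:v0} applies when $4\mid v$, and Proposition \ref{prop:v2} when $v\equiv2\pmod4$.
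\end{proof}

\end{document}
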